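\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathbf{I}_m}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\title[]{Asymptotic power of distance covariance and consistent rank tests for independence in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutual independence of $m$ variables can be tested by summing, over all pairs, a measure that vanishes only under independence, such as distance covariance, Hoeffding's $D$ or Bergsma and Dassios' $\tau^*$. We find the asymptotic power of these tests uniformly over all Gaussian copula correlation matrices $\R$, as $m$ and the sample size $n$ grow at arbitrary rates. The tests are minimax rate optimal for a signal $\|\R-\Id\|_F$ of order $\sqrt{m/n}$. This proves a strong form of a conjecture of Yao, Zhang and Shao, and answers a question of Leung and Drton for Gaussian copulas. Relative to Rao's score test, the efficiency is $0.793$ for distance covariance with normal margins and $0.760$ for $D$ and $\tau^*$. Other consistent rank statistics have efficiency arbitrarily close to one.
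\end{abstract}

\maketitle

\section{Introduction}

Let $(W_1,\dots,W_m)'$ be a random vector of which $n$ independent copies are observed, and let $H_0$ be the hypothesis that its components are independent. For $m$ possibly larger than $n$, Yao, Zhang and Shao \cite{YZS} proposed to reject $H_0$ for large values of a studentized version of
\begin{equation}\label{dcov}
\sum_{1\le p<q\le m}\mathrm{dCov}_n^2(W_p,W_q),
\end{equation}
where $\mathrm{dCov}_n^2$ is the unbiased estimator of the squared distance covariance of \cite{SRB}. Leung and Drton \cite{LD} proposed the same sum with Hoeffding's $D$ \cite{HoeffD} or with the sign covariance $\tau^*$ \cite{BD}. These measures are called consistent because, unlike a correlation, they detect arbitrary dependence within a pair. All three sums are asymptotically normal under $H_0$. Our aim is to determine their power when $W_p=g_p(X_p)$ for monotone functions $g_p$ and a normal vector $(X_1,\dots,X_m)'\sim N(0,\R)$, where the correlation matrix $\R=(\rho_{pq})$ ranges over
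\[
\Theta(b):=\{\R:\ \|\R-\Id\|_F\ge b\sqrt{m/n}\},\qquad b>0.
\]

Earlier work on power falls into three groups. The first concerns sample covariances and correlations of normal data. Cai and Ma \cite{CM} identified $\sqrt{m/n}$ as the separation rate for bounded $m/n$; see \cite{HPT} for a recent local optimality theory. In the same regime, Leung and Shao \cite{LS} showed that Rao's score test, which is based on the sum of squared sample correlations \cite{Schott}, has minimum power over $\Theta(b)$ tending to $\bar\Phi(z_\alpha-b^2/2)$. The second group concerns maxima of rank statistics. These are rate optimal against sparse alternatives \cite{HCL}, also when the statistics are consistent \cite{DHS}, and they have been combined with sums and other norms in \cite{WLFM,ZWF}. The third group concerns sums such as \eqref{dcov}. Here a non-null limit theorem is available under abstract moment conditions \cite[Theorem 3.3]{YZS}, but the uniform results we know of at the Frobenius rate are confined to equicorrelated normal data. Leung and Drton \cite{LD} obtained one for Kendall's tau, and asked in their Section 7 for rate optimality under more general alternatives and for other kernels. Yao, Zhang and Shao \cite[Theorem 3.4]{YZS} obtained one for an infeasible version of their test when $m/n\to\lambda\in(0,\infty)$, and conjectured it for the actual test.

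Equicorrelation is a severe restriction. Within that family, the variance of $\sum_pX_p$ already detects a Frobenius signal of order $n^{-1/2}$, so the matrices that make the problem hard are left out. We remove this restriction and the one on $m/n$, allow non-normal margins, and obtain the exact power function.

The plan of proof is taken from \cite{LS}. One isolates a degenerate U-statistic of degree two, bounds everything else by sums of products of the $\rho_{pq}$ and hence by powers of $\|\R-\Id\|_F$, and treats near and far alternatives separately. In \cite{LS} the products come from a Taylor expansion of the statistic. Our statistics are not smooth, so we expand their \emph{moments} in the population correlations instead.

\section{Notations and main results}\label{sec:main}

We write $[k]=\{1,\dots,k\}$, $\bar\Phi=1-\Phi$, $z_\alpha=\bar\Phi^{-1}(\alpha)$ and
\[
F:=\|\R-\Id\|_F .
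\]
Singular $\R$ are allowed. Limits are taken as $\min(m,n)\to\infty$. The constants in $C$, $\lesssim$ and $\asymp$ do not depend on $m$, $n$ or $\R$. For a function on $\mathbb R^k$, $\|\cdot\|_r$ is the $L^r$ norm under the standard normal law. The function has \emph{Hermite rank at least $d$} if it is orthogonal to all polynomials of degree less than $d$. If $(\xi_i,\xi_i')$, $i\in[k]$, are independent standard normal pairs with correlation $\rho$, Mehler's formula states that
\begin{equation}\label{mehler}
\E[f(\xi)f'(\xi')]=\sum_{j\ge0}\rho^j\,\E[f_{[j]}(\xi)f'_{[j]}(\xi)],
\end{equation}
where $f_{[j]}$ is the Hermite component of degree $j$. Primes never denote derivatives.

Fix integers $k\ge2$ and $\nu\ge1$, and a symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $\mathbb R^\nu$, which need not be positive. Given kernels $a_1,\dots,a_m:\mathbb R^k\to\mathbb R^\nu$, put
\[
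T:=\sum_{p<q}U_{pq},\qquad
U_{pq}:=\frac{(n-k)!}{n!}\sum\big\langle a_p(X_{pi_1},\dots,X_{pi_k}),\,a_q(X_{qi_1},\dots,X_{qi_k})\big\rangle ,
\]
where the last sum is over distinct $i_1,\dots,i_k\in[n]$. The function $g_p$ is absorbed into $a_p$. With $\nu=1$, the statistic \eqref{dcov} is given by
\begin{equation}\label{akernel}
a_p(x)=\tfrac12\big(|w_1-w_2|+|w_3-w_4|-|w_1-w_3|-|w_2-w_4|\big),\quad w_i=g_p(x_i),
\end{equation}
as one sees by multiplying out and comparing with \cite[Lemma 2.1]{YZS}. For strictly increasing $g_p$, the statistics of \cite{LD} are given by
\begin{align*}
a_D&=\tfrac12(\one\{x_2\le x_1\}-\one\{x_3\le x_1\})(\one\{x_4\le x_1\}-\one\{x_5\le x_1\}),\\
a_{\tau^*}&=\one\{x_1,x_3<x_2,x_4\}+\one\{x_1,x_3>x_2,x_4\}\\
&\qquad-\one\{x_1,x_2<x_3,x_4\}-\one\{x_1,x_2>x_3,x_4\},
\end{align*}
and, for the unbiased square of Kendall's tau, by $\operatorname{sgn}(x_1-x_2)\operatorname{sgn}(x_3-x_4)$.

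The kernels are drawn from a fixed family $\mathcal A$, on which constants may depend. With $(\xi,\xi')$ as in \eqref{mehler}, our conditions are the following.
\begin{enumerate}
\item[(A1)] $\E[a(\xi)\mid \xi_i]=0$ for all $a\in\mathcal A$ and $i\in[k]$.
\item[(A2)] $\mathcal A$ is relatively compact in $L^4$.
\item[(A3)] For some $c_0>0$, $\theta_{a,a'}(\rho):=\E\langle a(\xi),a'(\xi')\rangle\ge c_0\rho^2$ for all $a,a'\in\mathcal A$ and $|\rho|\le1$.
\end{enumerate}
Let $a^{ij}(u,v):=\E[a(\xi)\mid\xi_i=u,\xi_j=v]$. For $z,z'\in\mathbb R^m$ define
\[
K_{pq}(z,z'):=\frac12\sum_{i\ne j}\big\langle a_p^{ij}(z_p,z_p'),\,a_q^{ij}(z_q,z_q')\big\rangle,\qquad \omega_{pq}:=\|K_{pq}\|_2 .
\]
Under (A1), each kernel has Hermite rank at least two and is orthogonal to every $\xi_i^2-1$. So \eqref{mehler} gives $\theta_{a_p,a_q}(\rho)=\kappa_{pq}\rho^2+O(|\rho|^3)$, where, for independent $N(0,\Id)$ vectors $Z$ and $Z'$,
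\begin{equation}\label{kappa}
\begin{split}
\kappa_{pq}&=\sum_{i<j}\big\langle\E[a_p(\xi)\xi_i\xi_j],\E[a_q(\xi)\xi_i\xi_j]\big\rangle\\
&=\E[K_{pq}(Z,Z')Z_pZ_qZ_p'Z_q']\le\omega_{pq}.
\end{split}
\end{equation}
The signal, the null scale and the test are
\[
\Delta:=\E_\R[T]=\sum_{p<q}\theta_{a_p,a_q}(\rho_{pq}),\qquad
\sigma^2:=\binom n2^{-1}\sum_{p<q}\omega_{pq}^2,\qquad
\psi:=\one\{T>z_\alpha\sigma\}.
\]
By \eqref{kappa}, conditions (A1)--(A3) imply
\begin{equation}\label{orders}
\omega_{pq}\ge c_0,\qquad\sigma\asymp m/n,\qquad \Delta\ge c_0F^2/2 .
\end{equation}

\begin{theorem}[Main result: asymptotic power]\label{thm:main}
Assume (A1)--(A3), and let $\alpha\in(0,1)$. As $m,n\to\infty$ at arbitrary rates,
\[
\sup_{a_1,\dots,a_m\in\mathcal A}\ \sup_{\R}\ \big|\E_\R[\psi]-\bar\Phi(z_\alpha-\Delta/\sigma)\big|\longrightarrow0,
\]
where the inner supremum is over all correlation matrices. In particular $\psi$ has asymptotic level $\alpha$, and for some $c>0$ and all $b>0$,
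\[
\liminf\ \inf_{\Theta(b)}\E_\R[\psi]\ge\bar\Phi(z_\alpha-cb^2).
\]
The same holds for the test $\one\{T>z_\alpha\hat\sigma\}$ if $\hat\sigma\ge0$ and $\hat\sigma/\sigma\to1$ in probability, uniformly in the kernels and in $\R$.
\end{theorem}

The test of \cite{YZS} uses \eqref{akernel} and $\hat\sigma^2=\binom n2^{-1}\sum_{p<q}U_{pp}U_{qq}$. The next result allows its margins to be unequal, skewed or discrete.

\begin{theorem}[Distance covariance]\label{thm:dcov}
Fix $L,\eta>0$. Let each $g_p$ be nondecreasing, with $\mathrm{Var}[W_p]\ge1/L$ and $\E|W_p-\E W_p|^{4+\eta}\le L$. Then the conclusions of Theorem~\ref{thm:main} hold for the test of \cite{YZS}, uniformly over such margins, with
\[
\frac\Delta\sigma=\binom n2^{1/2}\frac{\sum_{p<q}\mathrm{dCov}^2(W_p,W_q)}{\{\sum_{p<q}\mathrm{dCov}^2(W_p,W_p)\,\mathrm{dCov}^2(W_q,W_q)\}^{1/2}} .
\]
\end{theorem}

The conjecture in \cite{YZS} asks that the power exceed any given $\beta<1$ once $\Delta$ exceeds a large constant, for equicorrelated standard normal data with $m/n\to\lambda\in(0,\infty)$. This is immediate from Theorem~\ref{thm:dcov}, since $\sigma$ is then bounded.

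When all variables share one kernel we drop the subscripts from $\theta$, $\kappa$ and $\omega$, and call $e:=\kappa/\omega\le1$ the \emph{efficiency}.

\begin{theorem}[Exact minimum power]\label{thm:exact}
Let $a_1=\dots=a_m=a\in L^4$ satisfy (A1), with $\omega>0$.
\begin{enumerate}
\item[(i)] If $\kappa>0$ and $\theta(\rho)\ge\kappa\rho^2$ on $[-1,1]$, then for every $b>0$,
\[
\lim\ \inf_{\Theta(b)}\E_\R[\psi]=\bar\Phi(z_\alpha-e\,b^2/2).
\]
This applies in the following cases, and to the studentized test of \cite{YZS} in the first of them.
\begin{center}
\begin{tabular}{lll}
Statistic&Margins&Efficiency $e$\\\hline
Distance covariance&standard normal&$\{4(1+\pi/3-\sqrt3)\}^{-1}\approx0.793$\\
$D$ and $\tau^*$&continuous&$15/(2\pi^2)\approx0.760$\\
Kendall's tau&continuous&$9/\pi^2\approx0.912$
\end{tabular}
\end{center}
\item[(ii)] For each $\epsilon>0$ there is a rank kernel covered by (i) with $e>1-\epsilon$, such that $\E[U_{pq}]$ is at least a fixed positive multiple of $\tau^*(W_p,W_q)$ for every bivariate law with continuous margins.
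\item[(iii)] If (A3) fails and $m/n$ is bounded away from zero, then for every $b>0$ we have $\limsup\inf_{\Theta(b)}\E_\R[\psi]\le\alpha$.
\end{enumerate}
\end{theorem}

By (i) and \cite{LS}, for bounded $m/n$ a test with efficiency $e$ and $n$ observations has the limiting minimum power of Rao's score test with $en$ observations. By (ii), a distribution-free test can be consistent wherever $\tau^*$ is, and still give up arbitrarily little of this power.

The theorems also address the question in \cite{LD} about other kernels. A rank kernel of degree $k$ that treats its two variables symmetrically is a symmetric $k!\times k!$ matrix. Diagonalizing it gives the form $\langle a,a\rangle$, with the components of $a$ in the column space of the matrix. So (A1) holds if the kernel has null mean zero given one observation of the first variable and all observations of the second. This is what \cite{LD} assume of degenerate kernels, and it also holds for the unbiased square of a centered rank U-statistic. For such kernels with $\omega>0$, and $m/n$ bounded away from zero, condition (A3) is necessary and sufficient for detection at the rate $\sqrt{m/n}$.

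That rate cannot be improved. For bounded $m/n$ this is due to \cite{CM}, and we give a short proof for all ratios for completeness.

\begin{theorem}[Matching lower bound]\label{thm:lower}
For $0<\alpha<\beta<1$ there is $b>0$ such that $\limsup\inf_{\Theta(b)}\E_\R[\phi]<\beta$ for any level $\alpha$ tests $\phi$, even if the $X_{pi}$ are observed.
\end{theorem}

Theorems \ref{thm:dcov}--\ref{thm:lower} are proved in Appendix~\ref{app:proofs}. For Theorem~\ref{thm:main} we put the null and the alternative on one probability space, a device used for smooth covariance statistics in \cite{HJS}. Let $\bZ_1,\dots,\bZ_n$ be independent $N(0,\Id)$ vectors, and let $\bX_i=\R^{1/2}\bZ_i$ be the $i$th observation. Write $X_{p\bullet}=(X_{p1},\dots,X_{pk})$, define $Z_{p\bullet}$ likewise, and set
\[
h_X:=\sum_{p<q}\langle a_p(X_{p\bullet}),a_q(X_{q\bullet})\rangle,\qquad
h_Z:=\sum_{p<q}\langle a_p(Z_{p\bullet}),a_q(Z_{q\bullet})\rangle .
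\]
Both are functions of $\bZ_1,\dots,\bZ_k$. By Hoeffding's decomposition \cite[Chapters 11--12]{vdV}, the U-statistic generated by any square integrable function $h$ of these vectors equals $\E[h]+\sum_{c=1}^kH_c[h]$. The terms are linear in $h$ and satisfy
\begin{equation}\label{hoeff}
\|H_c[h]\|_2\lesssim n^{-c/2}\|h\|_2,\qquad
\|H_1[h]\|_2\le n^{-1/2}\sum_{i=1}^k\|\E[h\mid\bZ_i]\|_2 .
\end{equation}
Since $T$ is generated by $h_X$, we have $T-\Delta=I+II+III$, where
\[
I:=H_2[h_Z],\qquad II:=H_1[h_X],\qquad III:=H_2[h_X-h_Z]+\sum_{c=3}^kH_c[h_X].
\]
The coordinates of each $\bZ_i$ are independent, so (A1) gives $\E[h_Z\mid\bZ_i]=0$ and
\begin{equation}\label{Iform}
I=\binom n2^{-1}\sum_{1\le i<j\le n}K(\bZ_i,\bZ_j),\qquad K:=\sum_{p<q}K_{pq}.
\end{equation}
Three lemmas describe the three terms. Each assumes (A1) and (A2), and each is uniform in $\R$ and in the kernels.

\begin{lemma}[Normal limit for $I$]\label{lem:I}
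We have $\E[I^2]=\sigma^2$. If the $\omega_{pq}$ are bounded away from zero, then $\sup_t|P(I\le t\sigma)-\Phi(t)|\to0$.
\end{lemma}

\begin{lemma}[Second moment bound for $II$]\label{lem:II}
$\|II\|_2\lesssim(F+F^2)/\sqrt n$.
\end{lemma}

\begin{lemma}[Second moment bound for $III$]\label{lem:III}
For every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that
\[
\|III\|_2\le C(\epsilon+n^{-1/2})\frac mn+C_\epsilon\frac{F^2}n,
\]
where $C$ does not depend on $\epsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the test with $\hat\sigma$, which includes the case $\hat\sigma=\sigma$. Since $F/\sqrt n\le m^{-1/2}(m/n+F^2)$, Lemmas \ref{lem:II} and \ref{lem:III} give
\begin{equation}\label{remainder}
\|II+III\|_2=o(1)\,(m/n+F^2)
\end{equation}
uniformly. Fix a large constant $B$.

Suppose first that $F<B\sqrt{m/n}$. By \eqref{orders} and \eqref{remainder}, the rejection event has the form
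\[
I/\sigma+o_P(1)>z_\alpha-\Delta/\sigma
\]
with a uniform $o_P(1)$ term. By Lemma~\ref{lem:I} and the uniform continuity of $\Phi$, its probability is $\bar\Phi(z_\alpha-\Delta/\sigma)+o(1)$.

Suppose next that $\R\in\Theta(B)$. Then $\Delta/\sigma\ge cB^2\ge4|z_\alpha|$ by \eqref{orders}. By Chebyshev's inequality and \eqref{remainder}, the acceptance probability is at most
\[
P(\hat\sigma>2\sigma)+\frac{4\,\E[(T-\Delta)^2]}{\Delta^2}\le CB^{-4}+o(1).
\]
Also $\Phi(z_\alpha-\Delta/\sigma)\le\Phi(z_\alpha-cB^2)$. The supremum in the theorem therefore has upper limit at most $CB^{-4}+\Phi(z_\alpha-cB^2)$, and we let $B\to\infty$. The other claims follow from \eqref{orders} and the fact that $\Delta=0$ when $\R=\Id$.
\end{proof}

The delicate term is $II$. It vanishes under $H_0$, but otherwise it carries only the factor $n^{-1/2}$. The triangle inequality would bound it by $mF/\sqrt n$, which at the detection boundary is $\sqrt m$ times larger than $\sigma$. Lemma~\ref{lem:II} removes the factor $m$ without any condition on the spectrum of $\R$.

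\section{The normal limit for $I$}

To prove Lemma~\ref{lem:I} we use Hall's martingale limit theorem \cite[Theorem 1]{Hall}. Let $K$ be a symmetric kernel, which may depend on $n$, with $\E[K(\bZ_1,\bZ_2)\mid\bZ_1]=0$. The theorem states that the standardized U-statistic converges to $N(0,1)$ if
\begin{equation}\label{hall}
\frac{\|G\|_2^2+n^{-1}\|K\|_4^4}{\|K\|_2^4}\to0,\qquad G(z,z'):=\E[K(\bZ_1,z)K(\bZ_1,z')].
\end{equation}

Each $K_{pq}$ is symmetric in $(z,z')$. By (A1), it integrates to zero in each of its four arguments $z_p,z_q,z_p',z_q'$. The $K_{pq}$ are thus orthogonal, so $\|K\|_2^2=\sum_{p<q}\omega_{pq}^2$, and \eqref{Iform} gives $\E[I^2]=\sigma^2$.

Independence of the coordinates and (A2) give $\|K_{pq}\|_4\lesssim1$. A term in the expansion of $\|K\|_4^4$ vanishes unless each of its variable indices occurs at least twice. There are $O(m^4)$ such terms, so $\|K\|_4^4\lesssim m^4$.

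The cross terms in $G$ vanish for the same reason. Hence $G=\sum_{p<q}G_{pq}$, with $G_{pq}(z,z')=\E[K_{pq}(\bZ_1,z)K_{pq}(\bZ_1,z')]$. These functions integrate to zero in $z_p$ and in $z_q$, so they are orthogonal. Moreover $\|G_{pq}\|_2\le\omega_{pq}^2$, whence $\|G\|_2^2\lesssim m^2$.

The ratio in \eqref{hall} is therefore $O(m^{-2}+n^{-1})$. This holds along every sequence of dimensions and kernels, which gives the uniform statement. \qed

\section{The second moment bounds for $II$ and $III$}

Both bounds rest on the next lemma. For stationary scalar sequences, an inequality like (i) was obtained from Meyer's inequalities in \cite{NN}. Our argument gives both parts together.

\begin{lemma}\label{lem:four}
Let $f_p,f_p':\mathbb R^k\to\mathbb R$, $p\in[m]$, have $L^4$ norms at most one.
\begin{enumerate}
\item[(i)] If each $f_p$ has Hermite rank at least two, then
\[
\Big\|\sum_pf_p(X_{p\bullet})\Big\|_4^2\lesssim m+F^2 .
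\]
\item[(ii)] If all $f_p$ and $f_p'$ have mean zero, then
\[
\Big\|\sum_{p\ne q}\rho_{pq}f_p(X_{p\bullet})f_q'(X_{q\bullet})\Big\|_2\lesssim F+F^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=2$ in (i) and $d=1$ in (ii). Expanding either norm leads to the quantities
\[
M(p,q,r,s)=\big|\E[\varphi_1(X_{p\bullet})\varphi_2(X_{q\bullet})\varphi_3(X_{r\bullet})\varphi_4(X_{s\bullet})]\big|,
\]
where each $\varphi_u$ has Hermite rank at least $d$ and $\|\varphi_u\|_4\le1$. Call a pair $(p,r)$ \emph{strong} if $|\rho_{pr}|>1/6$. This includes the case $p=r$.

Let $\Lambda\le1+F$ be the largest eigenvalue of $\R$, and put $v_p:=\sum_{q\ne p}\rho_{pq}^2$. The diagonal of the matrix inequality $\R^2\preceq\Lambda\R$ gives $1+v_p\le\Lambda$. Thus
\begin{equation}\label{rows}
\max_pv_p\le F,\qquad\sum_pv_p=F^2 .
\end{equation}

\emph{Quadruples with no strong pair.} The four indices are distinct, and Lemma~\ref{lem:product} gives $M\lesssim\mathcal M_d$. Here $\mathcal M_d(p,q,r,s)$ is the largest product of the absolute correlations along the edges of a loopless multigraph on $\{p,q,r,s\}$ with all degrees at least $d$. We claim that
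\begin{equation}\label{weak}
\sum_{p,q,r,s\text{ distinct}}\mathcal M_2(p,q,r,s)\lesssim F^4 .
\end{equation}
If every vertex has at least two different neighbors, the multigraph contains a four-cycle. After relabeling, its product is at most
\[
|\rho_{pq}\rho_{qr}\rho_{rs}\rho_{sp}|\le\rho_{pq}^2\rho_{rs}^2+\rho_{qr}^2\rho_{sp}^2 .
\]
Otherwise some vertex, say $q$, has a single neighbor, say $p$, and their edge is at least double. According as the edge $rs$ has multiplicity at least two, one or zero, the product is at most
\[
\rho_{pq}^2\rho_{rs}^2,\qquad\rho_{pq}^2|\rho_{rs}\rho_{pr}\rho_{ps}|\qquad\text{or}\qquad\rho_{pq}^2\rho_{pr}^2\rho_{ps}^2 .
\]
The middle expression is at most the sum of the other two. The left side of \eqref{weak} is therefore $\lesssim F^4+\sum_pv_p^3$, and \eqref{rows} proves the claim.

\emph{Quadruples with a strong pair.} For $S\subset[m]$, let $\mu(q|S)$ be the $L^2$ norm of the projection of $X_q$ on the linear span of $\{X_p:p\in S\}$. A unit-variance element $Y$ of this span satisfies $\sum_q(\E[X_qY])^2\le\Lambda$. Summing over an orthonormal basis gives $\sum_q\mu(q|S)^2\le|S|\Lambda$. Hence, for fixed $p$ and $r$, the matrix $A^{pr}$ with entries
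\[
A^{pr}_{qs}:=\mu(q|p,r)\,\mu(s|p,r,q)+\mu(s|p,r)\,\mu(q|p,r,s)
\]
has $\|A^{pr}\|_F\le2\sqrt6\,\Lambda$. We show that for all indices, distinct or not,
\begin{equation}\label{strong}
M(p,q,r,s)\lesssim\big(A^{pr}_{qs}+|\rho_{qs}|\big)^d .
\end{equation}
There are three cases.
\begin{itemize}
\item If $|\rho_{qs}|>1/6$, H\"older's inequality $M\le1$ suffices.
\item If $\mu(q|p,r)>1/6$, condition on $(X_{p\bullet},X_{r\bullet},X_{q\bullet})$. The product of the first three factors has $L^{4/3}$ norm at most one, so Lemma~\ref{lem:cond} gives $M\le3\mu(s|p,r,q)^d\lesssim(A^{pr}_{qs})^d$. The case $\mu(s|p,r)>1/6$ is symmetric.
\item Otherwise apply Lemma~\ref{lem:product} to three vectors: $X_{q\bullet}$, $X_{s\bullet}$, and an orthonormal basis of the span of $(X_{p\bullet},X_{r\bullet})$. The last carries the function $\varphi_1\varphi_3$, whose $L^2$ norm is at most one, with no condition on its Hermite rank. We get
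\[
M\lesssim\max_{0\le j\le d}|\rho_{qs}|^j\{\mu(q|p,r)\mu(s|p,r)\}^{d-j},
\]
and \eqref{strong} follows because $\mu(s|p,r)\le\mu(s|p,r,q)$.
\end{itemize}

\emph{Proof of (i).} There are at most $m+36F^2$ strong ordered pairs $(p,r)$. For each of them, \eqref{strong} gives $\sum_{q,s}M\lesssim\Lambda^2+m+F^2\lesssim m+F^2$. The other positions of the strong pair are symmetric. Together with \eqref{weak}, this bounds the fourth moment by $C(m+F^2)^2$.

\emph{Proof of (ii).} The terms for which $(p,q)$ is strong have total $L^2$ norm at most $\sum_{p\ne q}6\rho_{pq}^2=6F^2$. After removing them, we must bound $\sum|\rho_{pq}\rho_{rs}|M(p,q,r,s)$ over quadruples in which neither $(p,q)$ nor $(r,s)$ is strong.

Adding the edges $pq$ and $rs$ raises every degree by one, so $|\rho_{pq}\rho_{rs}|\mathcal M_1\le\mathcal M_2$. By \eqref{weak}, the quadruples with no strong pair contribute $O(F^4)$. In the others we may assume by symmetry that $(p,r)$ is strong. The matrix $(|\rho_{qs}|)$ has operator norm at most $1+F$, so \eqref{strong} yields
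\[
\sum_{q\ne p,\ s\ne r}|\rho_{pq}\rho_{rs}|\,M(p,q,r,s)\lesssim(1+F)\sqrt{v_pv_r}.
\]
Finally,
\[
\sum_{(p,r)\text{ strong}}\sqrt{v_pv_r}\le6\sum_{p,r}|\rho_{pr}|\sqrt{v_pv_r}\le6(1+F)F^2 .
\]
The second moment is thus $O(F^2+F^4)$.
\end{proof}

By the symmetry of the bilinear form, $h_X$ is a fixed linear combination of at most $\nu^2$ sums of the form
\begin{equation}\label{scalar}
\sum_{p\ne q}f_p(X_{p\bullet})f_q'(X_{q\bullet}),
\end{equation}
where $f_p$ and $f_p'$ are components of $a_p$. In the next two proofs it suffices to treat one such sum, which we again call $h_X$.

\begin{proof}[Proof of Lemma~\ref{lem:II}]
By \eqref{hoeff}, we need $\|\E[h_X\mid\bZ_i]\|_2\lesssim F+F^2$ for each $i\in[k]$. We take $i=1$, the other cases being identical. Expand in the orthonormal Hermite polynomials of the remaining $k-1$ arguments:
\[
f_p(x,y)=\sum_\lambda f_{p,\lambda}(x)\,\mathrm{He}_\lambda(y),\qquad
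\bar f_p(x):=\Big\{\sum_\lambda f_{p,\lambda}(x)^2\Big\}^{1/2}.
\]
Jensen's inequality gives $\|\bar f_p\|_4\le\|f_p\|_4\lesssim1$. Use the same notation for $f_q'$. By \eqref{mehler},
\[
\E[h_X\mid\bZ_1]=\sum_{p\ne q}\sum_\lambda\rho_{pq}^{|\lambda|}f_{p,\lambda}(X_{p1})f'_{q,\lambda}(X_{q1}).
\]
The term $\lambda=0$ vanishes by (A1). The terms with $|\lambda|\ge2$ are together at most $\sum_{p\ne q}\rho_{pq}^2\bar f_p(X_{p1})\bar f_q'(X_{q1})$ in absolute value, and this has $L^2$ norm $O(F^2)$. For each of the $k-1$ indices with $|\lambda|=1$, the mean of $f_{p,\lambda}$ is $\E[f_p(\xi)\xi_j]$ for some $j$, which is zero by (A1). The same is true of $f'_{q,\lambda}$. Lemma~\ref{lem:four}(ii) bounds these terms by $C(F+F^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:III}]
Write $S_f(X)=\sum_pf_p(X_{p\bullet})$, so that
\begin{equation}\label{factor}
h_X=S_f(X)S_{f'}(X)-\sum_p(f_pf_p')(X_{p\bullet}).
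\end{equation}
Lemma~\ref{lem:four}(i) gives $\|h_X\|_2\lesssim m+F^2$. By \eqref{hoeff}, it remains to prove
\begin{equation}\label{difference}
\|h_X-h_Z\|_2\le C\epsilon m+C_\epsilon F^2 .
\end{equation}

Polynomials are dense in $L^4$, and the projection on polynomials of degree at most one is bounded on $L^4$. By (A2) there is therefore an integer $J=J(\epsilon)$ such that each $f_p$ lies within $L^4$ distance $\epsilon$ of a polynomial $\pi_p$ of degree at most $J$ and Hermite rank at least two. Put $\delta_p=\pi_p(X_{p\bullet})-\pi_p(Z_{p\bullet})$.

Let $\R^{1/2}=(\gamma_{pq})$, so that $\E[X_{p1}Z_{q1}]=\gamma_{pq}$ and $0\le\gamma_{pp}\le1$. Since $\operatorname{tr}\R=m$ and $|\sqrt x-1|\le|x-1|$,
\[
2\sum_p(1-\gamma_{pp})=\|\R^{1/2}-\Id\|_F^2\le F^2 .
\]
By \eqref{mehler}, $\E[\delta_p^2]\lesssim J(1-\gamma_{pp})$, and $|\E[\delta_p\delta_q]|\lesssim\rho_{pq}^2+2\gamma_{pq}^2$ for $p\ne q$. So both $\sum_p\|\delta_p\|_2^2$ and $\|\sum_p\delta_p\|_2^2$ are $O(JF^2)$.

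Polynomials of degree $J$ in normal variables satisfy $\|\cdot\|_4\le3^{J/2}\|\cdot\|_2$ \cite[Chapter 5]{Janson}. We apply this to the polynomial parts, and Lemma~\ref{lem:four}(i) to the functions $(f_p-\pi_p)/\epsilon$ under both $\R$ and $\Id$. The result is
\begin{align*}
\|S_f(X)-S_f(Z)\|_4&\le C\epsilon\sqrt{m+F^2}+C_\epsilon F,\\
\sum_p\|f_p(X_{p\bullet})-f_p(Z_{p\bullet})\|_4&\le2\epsilon m+C_\epsilon\sqrt m\,F .
\end{align*}
The same bounds hold for $f'$. By \eqref{factor}, H\"older's inequality and Lemma~\ref{lem:four}(i),
\[
\|h_X-h_Z\|_2\le C\epsilon(m+F^2)+C_\epsilon F\sqrt{m+F^2}.
\]
The last term is at most $\epsilon(m+F^2)+C_\epsilon^2F^2/\epsilon$, which proves \eqref{difference} with a new $C_\epsilon$.
\end{proof}

\section{Conclusion}

Under any Gaussian copula, a sum of pairwise statistics satisfying (A1) and (A2) behaves like its null version shifted by its mean, up to an error $o_P(m/n+\|\R-\Id\|_F^2)$. This gives the power function of the distance covariance test and of the consistent rank tests, their rate optimality at every ratio $m/n$, and their efficiencies.

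Normality of the latent vector is used throughout Section 4, and we make no claim for other copulas. In particular, we do not address the separate conjecture of \cite{LD} on elliptical laws. For distance covariance we need slightly more than four moments, while the null theory of \cite{YZS} needs only two. We do not know whether two suffice for Theorem~\ref{thm:dcov}.

\appendix

\section{Technical tools}

For $|w|\le1$, let $P_w$ be the operator that multiplies the Hermite component of degree $j$ by $w^j$. It is a contraction on $L^2$, also for complex $w$. For real $w$, $P_wf(x)=\E f(wx+\sqrt{1-w^2}\,\xi)$ with $\xi$ standard normal.

The first lemma belongs to a line of moment bounds for weakly correlated normal vectors that includes \cite{Taqqu,Arcones,BS}. We prove the form that we need.

\begin{lemma}\label{lem:product}
Let $\xi_1,\dots,\xi_l$, $l\le4$, be jointly normal vectors, each of them standard. Suppose that $\mathrm{Cov}(\xi_u,\xi_v)$ has operator norm $t_{uv}\le1/6$ for $u<v$. If $\varphi_u\in L^2$ has Hermite rank at least $d_u\in\{0,1,2\}$, then
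\[
\Big|\E\prod_u\varphi_u(\xi_u)\Big|\le C\prod_u\|\varphi_u\|_2\ \max_G\prod_{u<v}t_{uv}^{G_{uv}} .
\]
Here $C$ is absolute, and the maximum is over loopless multigraphs $G$ on $[l]$, with edge multiplicities $G_{uv}$, in which each $u$ has degree at least $d_u$.
\end{lemma}

\begin{proof}
By adding independent vectors with $\varphi_u=1$ and $d_u=0$, we may take $l=4$. Normalize so that $\|\varphi_u\|_2=1$, and suppose first that the $\varphi_u$ are polynomials. Write $\mathrm{Cov}(\xi_u,\xi_v)=t_{uv}V_{uv}$, where $V_{uv}$ has operator norm at most one. For real $z=(z_{uv})$ with $|z_{uv}|\le1/3$, let $\Psi(z)$ be the expectation of the product when the cross-covariances are $z_{uv}V_{uv}$.

Isserlis' theorem for Hermite polynomials, known as the diagram formula \cite[Theorem 3.12]{Janson}, expresses $\Psi$ as a sum over pairings in which no pair lies within one vector. So $\Psi$ is a polynomial, and each of its monomials $z^G$ has a multigraph $G$ that satisfies the degree conditions.

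To bound the coefficients, take for each $u<v$ a jointly normal pair $(\eta_{uv},\eta_{vu})$ of standard vectors with cross-covariance $V_{uv}$, the six pairs being independent. Start from the function $\varphi_u(3^{-1/2}\sum_{v\ne u}\eta_{uv})$, and for each $v>u$ apply $P_{3z_{uv}}$ in the variable $\eta_{uv}$. Call the result $\varphi_u^z$. Then $\|\varphi_u^z\|_2\le1$ for all complex $z$ with $|z_{uv}|\le1/3$.

For real $z$, the averaging formula for $P_w$ shows that $\Psi(z)=\E\prod_u\varphi_u^z$. Both sides are polynomials in $z$, so the identity holds for complex $z$ too. Each of the six independent pairs enters exactly two factors. In this situation Finner's generalization of H\"older's inequality \cite{Finner} states that $\E\prod_u|\varphi_u^z|\le\prod_u\|\varphi_u^z\|_2$. Hence $|\Psi|\le1$ on the polydisc of radius $1/3$. By Cauchy's estimate, the coefficient of $z^G$ is at most $3^{|G|}$ in absolute value, where $|G|=\sum G_{uv}$.

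If $G$ satisfies the degree conditions, so does $G^0=(\min(G_{uv},2))$. There are at most $3^6$ choices of $G^0$. Since $3t_{uv}\le1/2$, we have $\sum_{G\ge G^0}3^{|G|}t^G\le2^6\,3^{12}\,t^{G^0}$. This proves the lemma for polynomials.

The argument with the real point $z=t$ also gives $\E\prod_u|\varphi_u(\xi_u)|\le\prod_u\|\varphi_u\|_2$ for arbitrary $\varphi_u\in L^2$. The general case follows by truncating the Hermite expansions.
\end{proof}

\begin{lemma}\label{lem:cond}
If $\varphi:\mathbb R^k\to\mathbb R$ has Hermite rank at least $d\in\{1,2\}$, then
\[
\big\|\E[\varphi(X_{s\bullet})\mid X_{p\bullet},\,p\in S]\big\|_4\le3\,\mu(s|S)^d\,\|\varphi\|_4 .
\]
\end{lemma}

\begin{proof}
With $\mu=\mu(s|S)$, the left side equals $\|P_\mu\varphi\|_4$. If $\mu>1/\sqrt3$, Jensen's inequality suffices. Otherwise, Nelson's hypercontractive inequality $\|P_{1/\sqrt3}f\|_4\le\|f\|_2$ \cite[Chapter 5]{Janson} bounds it by $\|P_{\sqrt3\mu}\varphi\|_2\le(\sqrt3\mu)^d\|\varphi\|_2$.
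\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:dcov}}
We may center the $g_p$. Let $\mathcal G$ be the class of centered nondecreasing functions that satisfy the two moment bounds. By Helly's selection theorem and uniform integrability, $\mathcal G$ is compact in $L^4$. The map from $g$ to the kernel \eqref{akernel} is Lipschitz in $L^4$, so (A2) holds. There are also $M,c>0$ such that the Stieltjes measure $dg$ gives mass at least $c$ to $[-M,M]$ for every $g\in\mathcal G$. Otherwise a sequence in $\mathcal G$ would converge to a constant.

Put
\[
Q_g(x,y):=\int\big(\one\{x\le s\}-\Phi(s)\big)\big(\one\{y\le s\}-\Phi(s)\big)\,dg(s).
\]
Almost everywhere, $|g(x)-g(y)|=\int(\one\{x\le s\}-\one\{y\le s\})^2dg(s)$. This equals $-2Q_g(x,y)+u(x)+u(y)$ for some $u\in L^4$. The terms in $u$ cancel in \eqref{akernel}, leaving
\[
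a(x)=Q_g(x_1,x_3)+Q_g(x_2,x_4)-Q_g(x_1,x_2)-Q_g(x_3,x_4).
\]
Since $Q_g$ integrates to zero in each argument, (A1) holds. It also follows that
\[
K_{pq}(z,z')=4Q_{g_p}(z_p,z_p')\,Q_{g_q}(z_q,z_q'),\qquad\omega_{pq}^2=V_pV_q,
\]
where $V_p:=4\|Q_{g_p}\|_2^2=\E[a_p^2]=\mathrm{dCov}^2(W_p,W_p)$.

Let $\Phi_\rho$ and $\phi_\rho$ be the standard bivariate normal distribution function and density. By Fubini's theorem,
\[
\theta_{a_p,a_q}(\rho)=4\iint\{\Phi_\rho(s,t)-\Phi(s)\Phi(t)\}^2\,dg_p(s)\,dg_q(t).
\]
The expression in braces equals $\int_0^\rho\phi_r(s,t)\,dr$. Keeping only $|r|\le|\rho|/2$ shows that its absolute value is at least $c_M|\rho|$ on $[-M,M]^2$, for some $c_M>0$. This proves (A3).

Finally, $U_{pp}$ is a U-statistic with kernel $a_p^2$. It has mean $V_p$ and variance $O(1/n)$, whatever $\R$ is. The Cauchy--Schwarz inequality gives $\E|U_{pp}U_{qq}-V_pV_q|\lesssim n^{-1/2}$. Hence $\E|\hat\sigma^2/\sigma^2-1|\lesssim n^{-1/2}$, and Theorem~\ref{thm:main} applies. \qed

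\subsection{Proof of Theorem \ref{thm:exact}}
(i) We have $\sigma\sim\omega m/n$, and $\Delta\ge\kappa b^2m/(2n)$ on $\Theta(b)$. The equicorrelation matrix with $\rho=b/\sqrt{n(m-1)}$ lies in $\Theta(b)$ and attains this bound asymptotically. The limit now follows from Theorem~\ref{thm:main}.

Each listed kernel satisfies $a(-x)=a(x)$ almost everywhere. By \eqref{mehler}, $\theta$ is then a power series in $\rho^2$ with nonnegative coefficients, so $\theta(\rho)\ge\kappa\rho^2$. In each case, as shown below, every $a^{ij}$ is a multiple of a single function $Q$ that integrates to zero in each argument. This gives (A1), and \eqref{kappa} gives
\[
e=\big(\E[Q(\xi_1,\xi_2)\xi_1\xi_2]\big)^2\big/\|Q\|_2^2 .
\]

For distance covariance take $Q=2Q_g$ with $g(x)=x$. Then
\[
\E[Q\,\xi_1\xi_2]=2\int\phi(s)^2ds=\pi^{-1/2},\qquad\|Q\|_2^2=\frac4\pi\Big(1+\frac\pi3-\sqrt3\Big),
\]
where $\phi$ is the standard normal density. The second value is the squared distance variance of $N(0,1)$, computed in the proof of \cite[Theorem 7]{SRB}.

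For $D$ and $\tau^*$ take $Q=Q_\Phi$; that these statistics share a projection is known, see \cite{DHS}. Directly from the definition, $a_D^{ij}=\pm Q_\Phi/2$ for $i\in\{2,3\}$ and $j\in\{4,5\}$, and the other unordered pairs give zero. For $u=\Phi(x)<v=\Phi(y)$,
\[
a_{\tau^*}^{13}(x,y)=u^2+(1-v)^2-\tfrac12\{1-u^2-(1-v)^2\}=3Q_\Phi(x,y).
\]
The kernel $a_{\tau^*}$ is invariant under the permutations $(1\,2)(3\,4)$ and $(1\,3)(2\,4)$, and it changes sign under $(2\,3)$. So its other projections are $\pm3Q_\Phi$ or zero. Now
\[
\E[Q_\Phi\,\xi_1\xi_2]=\int\phi^3=\frac1{2\pi\sqrt3},\qquad
\|Q_\Phi\|_2^2=\int_0^1\!\!\int_0^1(u\wedge v-uv)^2\,du\,dv=\frac1{90}.
\]

For Kendall's tau take $Q(x,y)=(2\Phi(x)-1)(2\Phi(y)-1)$. The two quantities are then $1/\pi$ and $1/9$. These values give the table.

(ii) Let $\ell(\xi_1,\dots,\xi_r)$ be the conditional expectation of $\xi_1$ given the ranks of $\xi_1,\dots,\xi_r$. It is odd, and $\|\ell\|_2\le1$. The relative order of the infinite sequence determines $\xi_1$ almost surely, so $\ell\to\xi_1$ in $L^2$ as $r\to\infty$ by martingale convergence. With the usual inner product on $\mathbb R^2$ and $t>0$, take
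\[
a(x)=\big(\ell(x_1,\dots,x_r)\,\ell(x_{r+1},\dots,x_{2r}),\ t\,a_{\tau^*}(x_1,\dots,x_4)\big).
\]
This is an even rank kernel that satisfies (A1). For any bivariate law with continuous margins, $\E[U_{pq}]$ is a square plus $t^2\tau^*(W_p,W_q)$.

Put $\ell_i=\E[\ell\mid\xi_i]$ and $u(x,y)=\sum_i\ell_i(x)\ell_i(y)$. The first component of $a$ contributes $u(z_p,z_q)\,u(z_p',z_q')$ to $K_{pq}$, and $\|u\|_2\le\sum_i\|\ell_i\|_2^2\le1$. Thus $\omega\le1+Ct^2$ with $C$ absolute. By \eqref{kappa}, $\kappa\ge(\E[\ell\,\xi_1])^4$, which tends to one as $r\to\infty$. Take $r$ large and $t$ small.

(iii) By \eqref{mehler}, $\theta(\rho)/\rho^2$ extends continuously to $[-1,1]$. If (A3) fails, the extension is nonpositive at some $\rho_0$. If $\rho_0=0$, take the equicorrelation matrix from (i). Otherwise, give correlation $\rho_0$ to $\lceil b^2m/(2n\rho_0^2)\rceil$ disjoint pairs and zero to all other pairs. In both cases $\R\in\Theta(b)$, $F^2=O(m/n)$ and $\Delta\le o(\sigma)$. Neither Lemma~\ref{lem:I} nor \eqref{remainder} uses (A3). So $(T-\Delta)/\sigma$ is asymptotically standard normal, and the power is at most $\alpha+o(1)$. \qed

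\subsection{Proof of Theorem \ref{thm:lower}}
We use a random matching, as was done for binary data in \cite{DDK}. Let $l=\lfloor m/2\rfloor$. Let $\Pi$ be the adjacency matrix of a uniform perfect matching of $[2l]$, padded with zeros if $m$ is odd. Put $\R=\Id+\rho\Pi$, where $2l\rho^2=b^2m/n$ and $b\le1$. For large $n$ we have $\rho^2\le1/4$ and $\R\in\Theta(b)$.

Let $L_\Pi$ be the likelihood ratio of the sample against $N(0,\Id)$, and let $\Pi'$ be an independent copy of $\Pi$. A Gaussian integral gives
\[
\E_{\Id}[L_\Pi L_{\Pi'}]=\det(\Id-\rho^2\Pi\Pi')^{-n/2}.
\]
The union of the two matchings splits into alternating cycles, a common edge counting as a cycle on two vertices. A cycle on $2j$ vertices yields two $j$-cycles of the permutation $\Pi\Pi'$. It therefore contributes the factor $1+y_j:=(1-\rho^{2j})^{-n}$, and $y_j\lesssim n\rho^{2j}$ because $n\rho^2\le2b^2$.

Fix $\Pi$, and expand the product of these factors as a sum over families of disjoint alternating cycles. Consider families with $i_j$ cycles on $2j$ vertices, and put $N=\sum_jji_j\le l$. Their number is
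\[
\frac{l!}{(l-N)!}\prod_j\frac1{i_j!}\Big(\frac{2^j}{2j}\Big)^{i_j}.
\]
Each is present with probability $\prod_{i=0}^{N-1}(2l-2i-1)^{-1}\le(l-N)!/l!$. The averaged likelihood ratio $\bar L$ thus satisfies
\[
\E_{\Id}[\bar L^2]\le\exp\Big(\sum_{j\ge1}2^jy_j\Big)\le e^{Cb^2}.
\]
By the Cauchy--Schwarz inequality, a level $\alpha$ test has average power at most $\alpha+(e^{Cb^2}-1)^{1/2}$. This is less than $\beta$ for small $b$. \qed

\begin{thebibliography}{99}

\bibitem{Arcones} M. A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22, 1994.

\bibitem{BS} J.-M. Bardet and D. Surgailis. Moment bounds and central limit theorems for Gaussian subordinated arrays. \emph{J. Multivariate Anal.} 114, 2013.

\bibitem{BD} W. Bergsma and A. Dassios. A consistent test of independence based on a sign covariance related to Kendall's tau. \emph{Bernoulli} 20, 2014.

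\bibitem{CM} T. T. Cai and Z. Ma. Optimal hypothesis testing for high dimensional covariance matrices. \emph{Bernoulli} 19, 2013.

\bibitem{DDK} C. Daskalakis, N. Dikkala and G. Kamath. Testing Ising models. \emph{IEEE Trans. Inform. Theory} 65, 2019.

\bibitem{DHS} M. Drton, F. Han and H. Shi. High-dimensional consistent independence testing with maxima of rank correlations. \emph{Ann. Statist.} 48, 2020.

\bibitem{Finner} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.

\bibitem{Hall} P. Hall. Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{J. Multivariate Anal.} 14, 1984.

\bibitem{HCL} F. Han, S. Chen and H. Liu. Distribution-free tests of independence in high dimensions. \emph{Biometrika} 104, 2017.

\bibitem{HJS} Q. Han, T. Jiang and Y. Shen. Contiguity under high-dimensional Gaussianity with applications to covariance testing. \emph{Ann. Appl. Probab.} 33, 2023.

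\bibitem{HPT} P. R. Hansen, W. Ploberger and C. Tong. Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives. arXiv:2609.27200, 2026.

\bibitem{HoeffD} W. Hoeffding. A non-parametric test of independence. \emph{Ann. Math. Statist.} 19, 1948.

\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{LD} D. Leung and M. Drton. Testing independence in high dimensions with sums of rank correlations. \emph{Ann. Statist.} 46, 2018. Numbering as in arXiv:1501.01732.

\bibitem{LS} D. Leung and Q.-M. Shao. Asymptotic power of Rao's score test for independence in high dimensions. arXiv preprint, 2017.

\bibitem{NN} I. Nourdin and D. Nualart. The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176, 2020.

\bibitem{Schott} J. R. Schott. Testing for complete independence in high dimensions. \emph{Biometrika} 92, 2005.

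\bibitem{SRB} G. J. Sz\'ekely, M. L. Rizzo and N. K. Bakirov. Measuring and testing dependence by correlation of distances. \emph{Ann. Statist.} 35, 2007.

\bibitem{Taqqu} M. S. Taqqu. Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \emph{Z. Wahrsch. Verw. Gebiete} 40, 1977.

\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem{WLFM} H. Wang, B. Liu, L. Feng and Y. Ma. Rank-based max-sum tests for mutual independence of high-dimensional random vectors. \emph{J. Econometrics} 238, 2024.

\bibitem{YZS} S. Yao, X. Zhang and X. Shao. Testing mutual independence in high dimension via distance covariance. \emph{J. R. Stat. Soc. Ser. B} 80, 2018. Numbering as in arXiv:1609.09380.

\bibitem{ZWF} P. Zhao, H. Wang and L. Feng. Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm. arXiv:2605.25380, 2026.

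\end{thebibliography}

\end{document}
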